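\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{ml}{Main Lemma}
\newtheorem*{exa}{Example}

\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\varphi}

\begin{document}

\title{Discrete Translates and Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olevskii and Ulanovskii found a Schwartz function whose translates along
any exponentially small perturbation of the integers span $L^p(\R)$ for
all $1<p<\infty$. We give a short proof of their theorem, and of its
extension to other function spaces. It rests on one fact: the generator is
a finite difference, of any prescribed order, of a Schwartz function.
\end{abstract}

\section{Introduction}

\noindent{\bf 1. Completeness of translates}. The Fourier transform is
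normalized by
\[
\hat\Phi(x):=\int_\R e^{-2\pi itx}\Phi(t)\,dt .
\]
A family {\it spans} a Banach space if its finite linear combinations are
dense there. By Wiener's theorems \cite{W}, the family of all translates of
a function spans $L^1(\R)$ exactly when its Fourier transform has no zeros,
and spans $L^2(\R)$ exactly when the zeros form a null set. For $1<p<2$, a
sufficient condition in terms of the dimension of the zero set is due to
Beurling \cite{B}.

\medskip\noindent{\bf 2. Discrete sets of translates}. For $p>2$, the
integer translates of a suitable function span $L^p(\R)$ \cite{AO}. This is
impossible for $p=2$, while for $p=1$ no uniformly discrete set of
translates is enough \cite{BOU}. Now move every integer a little:
\begin{equation}\label{la}
\La=\{n+a_n:\ n\in\Z\},\qquad a_n\in\R\setminus\{0\}.
\end{equation}
Olevskii \cite{O} showed that if $a_n\to0$ as $|n|\to\infty$, then the
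$\La$-translates of some function span $L^2(\R)$. This function can be
taken from the Schwartz space $S(\R)$ \cite{OU04} when
\begin{equation}\label{an}
|a_n|<Cr^{|n|},\quad n\in\Z,\qquad\mbox{for some } C>0,\ 0<r<1.
\end{equation}

\medskip\noindent{\bf 3. The case ${\bf 1<p<2}$}. Olevskii and Ulanovskii
\cite{OU18a,OU18b} carried the last result over to all $p>1$; this is
Theorem~1 below. Later Lev \cite{L} used a different method to construct one
particular sequence $n+o(1)$, $n\ge1$, with a Schwartz generator. Lev and
Tselishchev \cite{LT} obtained a generator for every sequence $n+a_n$ with
$0\ne a_n\to0$; it is built for the given sequence, and in this generality
cannot be required to lie in $S(\R)$. Neither of these two results contains
Theorem~1.

\section{Results}

Throughout the note,
\begin{equation}\label{phi}
\g:=\hat\Phi,\qquad
\Phi(t):=\exp\Big(-t^2-\frac1{\sin^2\pi t}\Big),\quad t\notin\Z,
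\qquad \Phi|_\Z:=0 .
\end{equation}

\begin{theorem}[Olevskii--Ulanovskii]
The function $\g$ belongs to $S(\R)$. If $\La$ is any set satisfying
{\rm(\ref{la})} and {\rm(\ref{an})}, then the translates
$\{\g(x-\lambda),\ \lambda\in\La\}$ span $L^p(\R)$ for every $1<p<\infty$.
\end{theorem}

Our purpose is to give a simple proof. It also yields the extension to
other function spaces found in \cite{OU18b}, see Section~6.

The outline comes from \cite{OU04,OU18b}. One takes a generator whose
Fourier transform is very small near $\Z$ and near infinity, argues by
duality, and shows that an analytic function formed from values at the
integers has a zero of infinite order. The difficulty for $p<2$ is to
produce this zero, since the Fourier transform of an annihilating function
is only a distribution. In the arXiv text of \cite{OU18b} this is done by
developing a class of distributions with deep zeros, regularizing its
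elements, and estimating their periodizations through the Poisson formula.

We replace all of this by a few lines about sequences (the Main Lemma), in
which the zero comes from an identity $U_0=(z-1)^kU_k$. No estimate of the
depth of the zeros of $\Phi$ is involved. In addition, one use of Taylor's
formula replaces the iteration of Rolle's theorem for real and imaginary
parts, and Beurling's theorem is not needed.

The correspondence between zeros on $\Z$ and finite differences is itself
classical, and is familiar from the theory of splines. Difference operators
also appear in \cite{LT}, where they act on the Fourier side.

\section{Functions with Flat Zeros}

We recall the basic properties of the convolution
$(h*\psi)(x):=\langle h,\psi(x-\cdot)\rangle$ of a tempered distribution
$h\in S'(\R)$ with $\psi\in S(\R)$, see \cite[Theorem 7.19]{R}. It is a
smooth function, $(h*\psi)'=h*\psi'$, its Fourier transform is
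$\hat\psi\hat h$, and $(h*\psi)*\chi=h*(\psi*\chi)$ for $\chi\in S(\R)$.
Moreover, there is an integer $N\geq0$, {\it depending only on $h$}, such
that
\begin{equation}\label{gr}
(h*\psi)(x)=O(|x|^N),\quad |x|\to\infty,\qquad
\mbox{for every }\psi\in S(\R).
\end{equation}
For $h\in L^q(\R)$ this is H\"older's inequality, with $N=0$. In general it
follows from the continuity estimate
$|\langle h,\psi\rangle|\le C\max_{j\le N}\sup_y(1+|y|)^N|\psi^{(j)}(y)|$
and the inequality $1+|y|\le(1+|x|)(1+|x-y|)$.

\begin{lemma}
{\rm(a)} There are Schwartz functions $\g_0=\g,\g_1,\g_2,\dots$ such that
\[
\g_k(x)=\g_{k+1}(x+1)-\g_{k+1}(x),\qquad k\ge0 .
\]
{\rm(b)} For every $h\in S'(\R)$, the convolution $h*\g$ is an entire
function.
\end{lemma}

\begin{proof}
(a) The function $\exp(-1/\sin^2\pi t)$ vanishes at the integers together
with all its derivatives, while $e^{-2\pi it}-1$ has only simple zeros. So
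\[
\Phi_k(t):=\frac{\Phi(t)}{(e^{-2\pi it}-1)^k}
\]
is the product of $e^{-t^2}$ and a smooth periodic function. Hence
$\Phi_k\in S(\R)$, and we take $\g_k:=\hat\Phi_k$.

(b) Since $e^{t^2/2}\Phi(t)\in S(\R)$, we have $\g=\psi*\gamma$, where
$\psi\in S(\R)$ and $\gamma$ is a Gaussian. Thus
\[
(h*\g)(x)=\int_\R (h*\psi)(y)\,\gamma(x-y)\,dy .
\]
By (\ref{gr}), the integral converges locally uniformly for complex $x$.
\end{proof}

\section{Uniqueness Theorem}

\begin{theorem}
Let $\La$ satisfy {\rm(\ref{la})} and {\rm(\ref{an})}, and let
$h\in S'(\R)$. If $h*\g$ vanishes on $\La$, then it vanishes identically,
and $\hat h$ is supported on $\Z$.
\end{theorem}

The key to this theorem is that a non-zero, exponentially decaying sequence
cannot be summed again and again within a fixed polynomial rate of growth.

\begin{ml}
Let $N\ge0$ be an integer and $0<\rho<1$. Let $u_0,u_1,\dots$ be complex
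sequences on $\Z$, each of them $O(|n|^N)$ as $|n|\to\infty$, such that
\begin{equation}\label{ch}
u_k(n)=u_{k+1}(n+1)-u_{k+1}(n),\qquad n\in\Z,\ k\ge0 .
\end{equation}
If $u_0(n)=O(\rho^{|n|})$, then $u_0=0$.
\end{ml}

\begin{proof}
We check by induction that $u_k(n)=O(\rho^{|n|})$ for every $k$. If this
holds for $u_{k-1}$, then summing (\ref{ch}) gives
\[
u_k(n)=c+O(\rho^n),\qquad n\to+\infty,
\]
with some constant $c$. Were $c\neq0$, further summations would give
$u_{k+j}(n)\sim cn^j/j!$, which is impossible for $j=N+1$. So $c=0$. The
same reasoning applies as $n\to-\infty$.

Therefore all the functions $U_k(z):=\sum_{n\in\Z}u_k(n)z^{-n}$ are analytic
in the annulus $\rho<|z|<1/\rho$. By (\ref{ch}),
\[
U_0(z)=(z-1)^kU_k(z),\qquad k\geq0 .
\]
Thus $U_0$ has a zero of infinite order at $z=1$, and so $U_0=0$.
\end{proof}

\section{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem 2]
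Suppose that $f:=h*\g$ is not identically zero. Since $f$ is entire, there
is a smallest $m\ge0$ such that $f^{(m)}$ does not vanish identically on
$\Z$. Apply Taylor's formula at the point $n$, bounding
$f^{(m+1)}=h*\g^{(m+1)}$ by (\ref{gr}):
\[
0=f(n+a_n)=\frac{f^{(m)}(n)}{m!}\,a_n^m+O\big(|n|^N|a_n|^{m+1}\big),
\qquad |n|\to\infty .
\]
Dividing by $a_n^m\neq0$ and using (\ref{an}), we get
$f^{(m)}(n)=O(\rho^{|n|})$ for any fixed $\rho\in(r,1)$. By Lemma~1\,(a) and
(\ref{gr}), the sequences
\[
u_k(n):=(h*\g_k^{(m)})(n),\qquad k\ge0,
\]
now satisfy all assumptions of the Main Lemma. Hence $f^{(m)}|_\Z=u_0=0$,
contrary to the choice of $m$.

So $h*\g=0$. Since $\Phi$ is even, $\hat\g=\Phi$, and therefore
$\Phi\hat h=0$. As $\Phi$ has no zeros outside $\Z$, the support of
$\hat h$ lies in $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We have $\g\in S(\R)$ by Lemma~1. Let $h\in L^q(\R)$, $1/p+1/q=1$,
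annihilate the $\La$-translates of $\g$. By the Hahn--Banach theorem, it is
enough to show that $h=0$. Since $\g$ is even,
\[
(h*\g)(\lambda)=\int_\R h(x)\g(x-\lambda)\,dx=0,\qquad\lambda\in\La .
\]
By Theorem~2, $\hat h$ is supported on $\Z$.

The last step is standard, cf.\ \cite[Proposition 5.2]{L}. Given $n\in\Z$,
take $\psi\in S(\R)$ such that $\hat\psi=1$ near $n$ and $\hat\psi=0$
outside $(n-\frac12,n+\frac12)$. Then $\hat\psi\hat h$ is supported on
$\{n\}$, so it is a finite combination of derivatives of the Dirac measure
at $n$ \cite[Theorem 6.25]{R}. This means that
\begin{equation}\label{po}
(h*\psi)(x)=P(x)e^{2\pi inx}
\end{equation}
for some polynomial $P$. But $h*\psi\in L^q(\R)$ and $q<\infty$, so $P=0$.
Thus $\hat h$ also vanishes near each integer, and $h=0$.
\end{proof}

\section{Extension}

Let $X$ be a Banach function space on $\R$ in which $S(\R)$ is embedded
continuously and densely, so that $X^*$ may be regarded as a subspace of
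$S'(\R)$. The following result of \cite{OU18b} needs no further work.

\begin{theorem}
Suppose that $h=0$ is the only element of $X^*$ whose Fourier transform is
supported on $\Z$. Then the translates $\{\g(x-\lambda),\ \lambda\in\La\}$
of the function {\rm(\ref{phi})} span $X$ whenever $\La$ satisfies
{\rm(\ref{la})} and {\rm(\ref{an})}.
\end{theorem}

\begin{proof}
If $h\in X^*$ annihilates these translates, then $h*\g$ vanishes on $\La$.
By Theorem~2, $\hat h$ is supported on $\Z$, so $h=0$.
\end{proof}

\begin{exa}[\cite{OU18b}]
Theorem~3 applies to $X=L^1(\R,w\,dx)$, where $w$ is a positive bounded
weight tending to zero at infinity.
\end{exa}

Indeed, every $h\in X^*$ satisfies $|h|\le Cw$ almost everywhere, so
$h*\psi$ tends to zero at infinity for each $\psi\in S(\R)$. If $\hat h$ is
supported on $\Z$, this again forces $P=0$ in (\ref{po}), and $h=0$.

\medskip

Finally, the proof of Theorem~2 uses the equality $f(n+a_n)=0$ only for
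large $|n|$. Hence all three theorems remain valid when finitely many points
are removed from $\La$.

\end{document}
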